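\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\col}[1]{\mathrm{#1}}

\title{On the $(4,2)$-choosability of $3$-choosable-critical Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph is $(4,2)$-choosable if, from any lists of four colours at its vertices, one can pick two colours per vertex so that neighbours share none. Meng, Puleo and Zhu determined which of the minimal non-$2$-choosable graphs have this property. We give a short proof of their theorem. A direct switching argument shows that, for the purpose of extending a colouring of its ends, a path of even length can be represented by a single arc on four points. For a theta graph this leaves one configuration to consider, the directed triangle. The proof quotes no result on multiple list colouring, and all non-colourable list assignments are verified by hand. The switching argument also recovers the weak form of Voigt's conjecture proved by the same authors.
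\end{abstract}
\maketitle

\section{Introduction}

Let $L$ assign a list $L(v)$ of colours to each vertex $v$ of a graph $G$. An \emph{$(L,q)$-colouring} of $G$ chooses a $q$-subset of every list so that adjacent vertices receive disjoint sets. Following Erd\H{o}s, Rubin and Taylor~\cite{ert}, we call $G$ \emph{$(p,q)$-choosable} if such a colouring exists whenever all lists have size $p$, and \emph{$p$-choosable} if it is $(p,1)$-choosable. We write $\Theta_{r_1,\dots,r_\ell}$ for the union of $\ell$ internally disjoint paths, with $r_1,\dots,r_\ell$ edges, between two vertices $u$ and $v$.

The $2$-choosable graphs were described in~\cite{ert}. Gutner~\cite{gutner} showed that they are $(4,2)$-choosable, and Tuza and Voigt~\cite{tv} that they are $(2q,q)$-choosable for all $q$. The next graphs to consider are the \emph{$3$-choosable-critical} graphs, which are the non-$2$-choosable graphs that are minimal under taking subgraphs. They were classified by Voigt.

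\begin{theorem}[Voigt~\cite{voigt}]\label{thm:voigt}
The $3$-choosable-critical graphs are exactly the following:
\begin{enumerate}[(a)]
\item two disjoint even cycles connected by a path;
\item two even cycles meeting in a single vertex;
\item $\Theta_{2r,2s,2t}$ and $\Theta_{2r-1,2s-1,2t-1}$, where $r\ge1$ and $s,t\ge2$;
\item $\Theta_{2,2,2,2t}$, where $t\ge1$;
\item the odd cycles.
\end{enumerate}
\end{theorem}

According to a conjecture in~\cite{voigt}, the bipartite graphs on this list should be $(4m,2m)$-choosable for all $m$. Meng, Puleo and Zhu disproved this by settling the case $m=1$.

\begin{theorem}[Meng--Puleo--Zhu~\cite{mpz}]\label{thm:main}
A $3$-choosable-critical graph is $(4,2)$-choosable precisely when it is of type (a), of type (b), of type (c) with $r=1$, or of type (d) with $t=1$.
\end{theorem}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. The only result it quotes is Theorem~\ref{thm:voigt}, which supplies the list of graphs to be examined.

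The proof in~\cite{mpz} starts from an exact criterion for colouring a path, stated in terms of recursively defined sets. It computes the ``damage'' done to this criterion by precoloured neighbours, and then estimates the quantities involved. These steps take six lemmas. Xu and Zhu~\cite{xz} extended the positive direction to $(4m,2m)$-choosability, using the same machinery together with an inequality for binomial sums. Cranston~\cite{cranston} characterized all $(4,2)$-choosable graphs, taking the positive results on theta graphs as known. All three papers rely on earlier work for $\Theta_{2,2,2,2}=K_{2,4}$, a case due to Tuza and Voigt~\cite{tvk}.

We dispense with the criterion, the damage formula and the estimates. In their place, Lemma~\ref{lem:switch} writes down a colouring of the path explicitly. The analysis of how three paths can block all precolourings then becomes an observation about digraphs with three arcs, and $K_{2,4}$ is handled by a short count.

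Several ingredients are borrowed. Aligning consecutive lists along a path is a device that we recall from Gutner's thesis~\cite{gutner}. From~\cite{mpz} we take the couples of Definition~\ref{def:weight} (our weights play the role of their damage), the exceptional precolouring in Corollary~\ref{cor:theta}, the count in Section~\ref{sec:cycles}, and the two list assignments in Section~\ref{sec:bad}. Lemma~\ref{lem:sub} is a standard reduction from~\cite{ert,voigt,mpz}.

The method also gives the second theorem of~\cite{mpz} with little extra work.

\begin{theorem}[Meng--Puleo--Zhu~\cite{mpz}]\label{thm:weak}
For some positive integer $k$, all bipartite $3$-choosable-critical graphs are $(4km,2km)$-choosable for all $m\ge1$.
\end{theorem}

Section~\ref{sec:threads} contains the switching argument. Sections~\ref{sec:theta} and~\ref{sec:cycles} prove the positive direction of Theorem~\ref{thm:main}, and Section~\ref{sec:bad} proves the negative direction. Theorem~\ref{thm:weak} is proved in Section~\ref{sec:weak}.

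\section{Paths and Threads}\label{sec:threads}

In this section all lists have size $2q$, and a colouring means an $(L,q)$-colouring. Theorem~\ref{thm:main} needs only the case $q=2$.

\begin{definition}
Let $P=v_0v_1\cdots v_n$ be a path, and call $v_kv_{k+1}$ \emph{edge $k$}. Working along $P$, number the colours of each list from $1$ to $2q$ so that a colour common to two consecutive lists has the same number in both. \emph{Thread $i$} is the sequence of colours numbered $i$. A thread \emph{changes} at an edge if its colours at the two ends of that edge differ.
\end{definition}

By construction, two different threads never carry the same colour at adjacent vertices. For the rest of the section, $n$ is even and positive, $u=v_0$ and $v=v_n$.

\begin{definition}
A thread that never changes is \emph{anchored} at both $u$ and $v$. A thread whose first change is at edge $k$ is anchored at $u$ if $k$ is odd, and at $v$ if $k$ is even. A colour placed on an end of $P$ \emph{hits} the thread that carries it there, provided that this thread is anchored at that end.
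\end{definition}

The next lemma says that the interior of $P$ may be treated as a single vertex whose list consists of the $2q$ threads. Figure~\ref{fig:threads} illustrates the proof.

\begin{lemma}\label{lem:switch}
If a precolouring of $u$ and $v$ hits at most $q$ threads, then it extends to $P$.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the $q$-sets of threads used at $u$ and $v$ respectively. Every thread in $A\cap B$ is hit, so at most $q-|A\cap B|=|A-B|$ threads of $(A-B)\cup(B-A)$ are hit. We can therefore match $A-B$ with $B-A$ so that each pair $(i,j)$ contains a thread that is not hit. If this is $i\in A-B$, then $i$ is not anchored at $u$, so it changes at an even edge. If it is $j\in B-A$, then $j$ is not anchored at $v$, so it changes at an odd edge. Assign one such edge to each pair.

Walk from $u$ to $v$ holding a set of $q$ threads. Start with $A$, and exchange $i$ for $j$ when crossing the edge assigned to $(i,j)$, so that the final set is $B$. Colour $v_k$ from the threads held at $v_k$ if $k$ is even, and from the other $q$ threads if $k$ is odd.

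A conflict requires one thread to be used at both ends of an edge. This happens only if the thread is dropped at an even edge or picked up at an odd edge. In both cases the edge was chosen so that this thread changes there. Hence there is no conflict.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tabular}{c|ccccc|c}
thread & $u$ & $v_1$ & $v_2$ & $v_3$ & $v$ & anchored at\\\hline
1 & \textbf{a} & a & \textbf{a} & a & \textbf{a} & $u,v$\\
2 & b & \textbf{b} & b & \textbf{b} & b & $u,v$\\
3 & \textbf{c} & \textbf{e} & e & \textbf{d} & d & $v$\\
4 & d & d & \textbf{c} & c & \textbf{c} & $u$
\end{tabular}
\caption{The columns are the lists. Placing $\{\col{a},\col{c}\}$ on both ends hits only thread 1. Exchanging thread 3 for thread 4 at edge 0 gives the colouring in bold.}
\label{fig:threads}
\end{figure}

To compare several paths with the same ends, we index the end lists in a way that does not depend on the threads.

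\begin{definition}\label{def:weight}
Write $L(u)=\{c_1,\dots,c_{2q}\}$ and $L(v)=\{c'_1,\dots,c'_{2q}\}$, giving each common colour the same index in both lists. \emph{Couple $j$} consists of $c_j$ placed on $u$ and $c'_j$ placed on $v$. Its \emph{weight} $w_P(j)$ is the number of threads of $P$ that it hits. For a $q$-set $J$ of indices, $\phi_J$ is the precolouring of $u$ and $v$ formed by the couples in $J$.
\end{definition}

\begin{corollary}\label{cor:weight}
The weights have the following properties.
\begin{enumerate}[(i)]
\item They lie in $\{0,1,2\}$ and sum to $2q$.
\item If $\sum_{j\in J}w_P(j)\le q$, then $\phi_J$ extends to $P$.
\item If $n=2$ and $w_P(j)=2$, then $c_j\ne c'_j$.
\end{enumerate}
\end{corollary}
\begin{proof}
A couple hits at most one thread at each end. Each thread is hit by exactly one couple, because a thread with two anchors has the same colour at both ends. This proves (i), and (ii) follows from Lemma~\ref{lem:switch}. In (iii), the thread starting with $c_j$ is anchored at $u$, so it still carries $c_j$ at $v_1$. If $c_j=c'_j$, then this thread also ends with $c'_j$, and the couple hits only one thread.
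\end{proof}

\section{Theta Graphs That Are $(4,2)$-choosable}\label{sec:theta}

We begin with the reduction that lets us alter the lengths of paths.

\begin{lemma}\label{lem:sub}
Let $H$ arise from $G$ by subdividing once every edge at a vertex $x$. If $H$ is $(2q,q)$-choosable, then so is $G$.
\end{lemma}
\begin{proof}
Given lists on $G$, give each new vertex the list $L(x)$, and take a colouring $\phi$ of $H$. All new vertices receive $L(x)-\phi(x)$. Recolouring $x$ with this set gives a colouring of $G$.
\end{proof}

From here until Section~\ref{sec:weak}, we take $q=2$. By Corollary~\ref{cor:weight}(i), the weights of a path of even length are, up to order,
\[ (2,1,1,0),\qquad (2,2,0,0)\qquad\text{or}\qquad (1,1,1,1). \]

\begin{definition}
An \emph{arc for $P$} is an ordered pair $i\to j$ of distinct indices in $\{1,2,3,4\}$ such that $w_P(i)$ is maximum and $w_P(j)$ is minimum. The arc \emph{leaves} a set $J$ if $i\in J$ and $j\notin J$.
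\end{definition}

Every such path has an arc, and the arc is unique only for the pattern $(2,1,1,0)$.

\begin{lemma}\label{lem:arc}
If some arc for $P$ does not leave the $2$-set $J$, then $\phi_J$ extends to $P$.
\end{lemma}
\begin{proof}
If $\phi_J$ does not extend, then $J$ has total weight at least $3$. This is impossible for the third pattern. For the first two, it forces $J$ to contain every index of weight $2$ and none of weight $0$, so every arc for $P$ leaves $J$.
\end{proof}

\begin{lemma}\label{lem:digraph}
If three arcs on four points do not form a directed triangle, then some $2$-set is left by none of them.
\end{lemma}
\begin{proof}
If there is no directed cycle, order the points so that all arcs go forward, and take the last two. Otherwise two of the arcs are $i\to j$ and $j\to i$. These leave neither $\{i,j\}$ nor its complement, and the third arc cannot leave both.
\end{proof}

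\begin{corollary}\label{cor:theta}
For $s,t\ge2$, the graphs $\Theta_{2,2s,2t}$ and $\Theta_{1,2s-1,2t-1}$ are $(4,2)$-choosable.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:sub} with $x=u$, it is enough to treat $\Theta_{2,2s,2t}$. Fix the lists, the couples, and the threads of the three $u,v$-paths. Lemmas~\ref{lem:arc} and~\ref{lem:digraph} give a colouring unless every choice of one arc per path forms a directed triangle, so assume that this is the case.

Two arcs of a directed triangle determine the third. Hence each path has a unique arc, and so has the pattern $(2,1,1,0)$. Let $P_1$ be the path of length $2$. We may label the couples and the other two paths as follows:
\[
\begin{array}{c|c|cccc}
 & \text{arc} & w(1) & w(2) & w(3) & w(4)\\\hline
P_1 & 1\to2 & 2&0&1&1\\
P_2 & 2\to3 & 1&2&0&1\\
P_3 & 3\to1 & 0&1&2&1
\end{array}
\]
By Corollary~\ref{cor:weight}(iii) we have $c_1\ne c'_1$, so these two colours cannot hit the same thread. As $w_{P_2}(1)=1$, one of them hits no thread of $P_2$. Place that colour on its end, and place the appropriate member of couple $2$ on the opposite end. The first colour hits nothing on $P_2$ or $P_3$, and the second hits nothing on $P_1$. Together they hit at most one thread of each path. Adding couple $4$ gives a precolouring of $u$ and $v$ that hits at most two threads of each path, and it extends by Lemma~\ref{lem:switch}.
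\end{proof}

\begin{lemma}[Tuza--Voigt~\cite{tvk}]\label{lem:k24}
The graph $\Theta_{2,2,2,2}$ is $(4,2)$-choosable.
\end{lemma}
\begin{proof}
Let $W_1,\dots,W_4$ be the lists of the middle vertices. We need $2$-sets $S\subseteq L(u)$ and $T\subseteq L(v)$ such that no $W_i$ contains three colours of $S\cup T$. If $|L(u)\cap L(v)|\ge2$, take $S=T$.

If $L(u)$ and $L(v)$ share exactly one colour, let $x=y$ be that colour. If they are disjoint, choose if possible $x\in L(u)$ and $y\in L(v)$ lying in no common $W_i$. In either case consider the nine choices $S=\{x,x'\}$, $T=\{y,y'\}$. A list $W_i$ rules out such a choice only if it contains $x'$, $y'$ and a colour of $\{x,y\}$. It then has at most three colours in the disjoint sets $L(u)-x$ and $L(v)-y$ together, so it rules out at most $2\cdot1$ choices. Since $4\cdot2<9$, some choice survives.

In the remaining case, $L(u)$ and $L(v)$ are disjoint and each of the $16$ pairs in $L(u)\times L(v)$ lies in some $W_i$. A list contains at most four of these pairs. Hence each $W_i$ has two colours from each side, and each pair lies in exactly one $W_i$. A colour of $L(u)$ therefore lies in exactly two of the $W_i$, and these contain at most two other colours of $L(u)$. So some $2$-set $S\subseteq L(u)$ lies in no $W_i$. Choose $T\subseteq L(v)$ in the same way. Then each $W_i$ has at most one colour of $S$ and at most one of $T$.
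\end{proof}

\section{Two Even Cycles and a Path}\label{sec:cycles}

Types (a) and (b) can be treated together by allowing the connecting path to have length $0$.

\begin{corollary}\label{cor:cycles}
The graphs of types (a) and (b) are $(4,2)$-choosable.
\end{corollary}
\begin{proof}
Let $Q$ be the connecting path, with ends $u$ and $v$. Cutting the cycle at $u$ open gives a path of even length with the list $L(u)$ at both ends. An arc leaves exactly two $2$-sets, so by Lemma~\ref{lem:arc} at most two colourings of $u$ fail to extend to this cycle. The same holds for $v$ and the other cycle.

For each $2$-set $J$ of threads of $Q$, colour the vertices of $Q$ alternately from $J$ and from its complement. These six colourings are pairwise different at $u$, and also at $v$. At most four of them fail to extend to the whole graph.
\end{proof}

\section{Theta Graphs That Are Not $(4,2)$-choosable}\label{sec:bad}

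Two list assignments suffice. In both proofs we suppose that a colouring exists, and write $S$ and $T$ for the sets that it places on $u$ and $v$.

\begin{lemma}\label{lem:333}
The graph $\Theta_{3,3,3}$ is not $(4,2)$-choosable.
\end{lemma}
\begin{proof}
Let the paths be $ux_iy_iv$ for $i\in\mathbb Z_3$, and let $K=\mathbb Z_3\cup\{\col{a},\col{b}\}$. Put
\[ L(u)=L(v)=K-\{\col{b}\},\qquad L(x_i)=K-\{i\},\qquad L(y_i)=K-\{i+1\}. \]
The ends of the edge $x_iy_i$ use four colours, so this edge misses exactly one colour of $K$. It misses every colour of $S\cap T$; it misses $i$ if $i\in T$; and it misses $i+1$ if $i+1\in S$. In particular $|S\cap T|\le1$.

If $|S\cap T|=1$, then two colours lie in exactly one of $S$ and $T$. One of them belongs to $\mathbb Z_3$, and it is a second missed colour for some edge. If $S\cap T=\emptyset$, then $S$ and $T$ split $\mathbb Z_3$ into two nonempty parts. Thus $i\in T$ and $i+1\in S$ for some $i$, and $x_iy_i$ misses both colours. Either case is a contradiction.
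\end{proof}

\begin{lemma}\label{lem:2224}
The graph $\Theta_{2,2,2,4}$ is not $(4,2)$-choosable.
\end{lemma}
\begin{proof}
We write sets of colours as words. Let $L(u)=\col{abcf}$ and $L(v)=\col{abde}$. Give the three common neighbours of $u$ and $v$ the lists $\col{abcd}$, $\col{abce}$ and $\col{adef}$, so that $S\cup T$ contains at most two colours from each of these. On the long path $uz_1z_2z_3v$, give $z_1,z_2,z_3$ the lists $\col{abef}$, $\col{acde}$, $\col{abcd}$. We show that $\col{f}\in S$ and $T=\col{de}$, which the list $\col{adef}$ forbids.

If $\col{c}\in S$, then $S\cup T$ contains at most one colour of $\col{abd}$ and at most one of $\col{abe}$. This forces $T=\col{de}$ and $S=\col{cf}$.

Otherwise $S\subseteq\col{abf}$, so $z_1$ uses $\col{e}$. Then $z_2$ uses $\col{c}$ or $\col{d}$, so $z_3$ uses $\col{a}$ or $\col{b}$, and $T$ contains $\col{d}$ or $\col{e}$. The common neighbours now exclude $S=\col{ab}$ and $S=\col{af}$. Hence $S=\col{bf}$, which forces $\col{ae},\col{cd},\col{ab},\col{de}$ on $z_1,z_2,z_3,v$ in turn.
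\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The positive direction consists of Corollary~\ref{cor:theta}, Lemma~\ref{lem:k24} and Corollary~\ref{cor:cycles}.

For the negative direction, note that the subdivision in Lemma~\ref{lem:sub} preserves failure of $(4,2)$-choosability. At a vertex of degree $2$ in a theta graph it lengthens one path by two, and at $u$ it lengthens every path by one. From $\Theta_{3,3,3}$ we thus reach every graph of type (c) with $r\ge2$, and from $\Theta_{2,2,2,4}$ every graph of type (d) with $t\ge2$. By Lemmas~\ref{lem:333} and~\ref{lem:2224}, none of these is $(4,2)$-choosable. Finally, if all lists on a cycle are equal, then a colouring alternates between a set and its complement, which is impossible on an odd cycle. By Theorem~\ref{thm:voigt}, no other graphs remain.
\end{proof}

\section{The Weak Form of Voigt's Conjecture}\label{sec:weak}

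For suitable $q$, the couples can be halved so that every path has equal weight on the two halves. The grouping argument below follows an idea of Alon, Tuza and Voigt~\cite{atv}. We use Dickson's lemma~\cite{dickson}, which states that every antichain in $\mathbb N^d$ under the coordinatewise order is finite.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
A \emph{block} is a minimal nonempty multiset of vectors from $\{-1,0,1\}^4$ with sum zero. By Dickson's lemma, applied to the multiplicities, there are finitely many blocks. Let $N$ be the largest size of a block, and put $M=N!$, $k=NM$ and $q=2km$.

Any $2q$ such vectors with sum zero include $q$ vectors with sum zero. To see this, split them into blocks, and bundle blocks of equal size into groups of exactly $M$ vectors for as long as possible. Fewer than $NM\le q$ vectors are left over, so we can take $q/M$ of the groups.

Now take lists of size $2q$ on a theta graph with at most four paths, all of even length. Assign to couple $j$ the vector with one entry $w_P(j)-1$ for each path $P$, padded with zeros. These vectors sum to zero by Corollary~\ref{cor:weight}(i). Hence some $q$-set $J$ has weight exactly $q$ for every path, and $\phi_J$ extends by Corollary~\ref{cor:weight}(ii). Theta graphs with three paths of odd length follow by Lemma~\ref{lem:sub}.

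For types (a) and (b), cut the two cycles open as in Corollary~\ref{cor:cycles}, and index their couples by the threads of the connecting path $Q$. The same argument gives a $q$-set $J$ of weight $q$ for both cycles, and the complement of $J$ then has weight $q$ as well. So the colouring of $Q$ that alternates between $J$ and its complement extends to both cycles.
\end{proof}

\end{document}
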